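\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cU}{\mathcal{U}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cC}{\mathcal{C}}

\title{Quasi-polynomial Reconfiguration of Independent Transversals\\ at Haxell's Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Take a graph of maximum degree $\Delta$ whose vertices are partitioned into $n$ blocks of size at least $2\Delta$. Buys, Kang and Ozeki proved that any two independent transversals are joined by a sequence of one-vertex changes, unless some $k$ of the blocks induce $k$ disjoint copies of $K_{\Delta,\Delta}$. Under exactly this hypothesis we show that $n^{O(\log n)}$ changes suffice, whatever the value of $\Delta$, and that they can be found in quasi-polynomial time.

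The block size is best possible. For every $\Delta\ge2$ we give examples with blocks of size $2\Delta-1$ in which all independent transversals are still joined, but some pairs need $2^{\Omega(n/\Delta)}$ changes.
\end{abstract}

\section{Introduction}

To know that a space of combinatorial objects is connected is not yet to be able to travel in it. The space is usually exponentially large, and a proof of connectivity, whether by descent or by topology, may take exponentially many steps to join two points. One can often buy short paths by leaving some room in the hypothesis. In this paper we find fairly short paths in a setting where there is no room at all.

Haxell~\cite{Hax95,Hax01} proved that a graph of maximum degree $\Delta$, with its vertices partitioned into blocks of size at least $2\Delta$, has an independent set meeting every block. Szab\'o and Tardos~\cite{SzTa} showed that blocks of size $2\Delta-1$ are not enough. Buys, Kang and Ozeki~\cite{BKO} discovered that, with one family of exceptions, the same block size makes the space of these independent transversals connected. Wdowinski gave a topological proof~\cite{Wdo25} and characterised the disconnected instances~\cite{Wdo26}.

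Buys, Kang and Ozeki asked how large the diameter of this space can be, both under their hypothesis and for blocks of size $2\Delta+1$. There are two recent answers, each under a stronger assumption. Cames van Batenburg, Haxell, Kang and Wdowinski~\cite{CHKW} proved a linear bound for blocks of size at least $4\Delta$. Hajebi and Haxell~\cite{HaHa} proved a polynomial bound for blocks of size at least $2\Delta+1$ when $\Delta$ is fixed; the exponent grows with $\Delta$. We know of no subexponential bound in the literature for blocks of size $2\Delta$, nor for blocks of size $2\Delta+1$ when $\Delta$ is unrestricted. We give one bound that covers both cases.

We need some notation to state it. An \emph{instance} is a pair $(G,\cU)$, where $G$ is a graph and $\cU$ is a partition of $V(G)$ into \emph{blocks}. It is \emph{$t$-thick} if every block has at least $t$ vertices. For $\cJ\subseteq\cU$ we write $V_\cJ$ for the union of the blocks in $\cJ$. An \emph{independent transversal} is an independent set with exactly one vertex in each block. If $S$ is one and $v\notin S$ has no neighbour in $S$, then \emph{moving to $v$} means replacing the vertex of $S$ in the block of $v$ by $v$. The \emph{reconfigurability graph} has the independent transversals as vertices and these moves as edges.

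\begin{theorem}\label{thm:main}
Let $\Delta\ge1$ and $n\ge2$. Let $(G,\cU)$ be a $(2\Delta)$-thick instance with at most $n$ blocks, where $G$ has maximum degree at most $\Delta$. Suppose that there is no nonempty $\cJ\subseteq\cU$ for which $G[V_\cJ]$ is a disjoint union of $|\cJ|$ copies of $K_{\Delta,\Delta}$. Then the reconfigurability graph is connected and has diameter at most
\[
n^{6\log_2 n+12}.
\]
A path of at most this length between two given independent transversals can be found deterministically in time $n^{O(\log n)}|V(G)|^{O(1)}$.
\end{theorem}

If $\cJ$ is as in the theorem, then no edge leaves $V_\cJ$. So for an instance that is irreducible in the sense of~\cite{BKO} only $\cJ=\cU$ has to be excluded, and the hypothesis is exactly that of the main theorem of~\cite{BKO}. It holds for every $(2\Delta+1)$-thick instance. The bound depends neither on $\Delta$ nor on the sizes of the blocks.

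One vertex fewer in each block changes the picture. It was shown in~\cite{CHKW} that for $\Delta\ge3$ and blocks of size $2\Delta-1$, a component of the reconfigurability graph can have diameter at least $n^2/(4\Delta^2)$. We raise this to an exponential, without losing connectivity.

\begin{theorem}\label{thm:lower}
For all $\Delta\ge2$ and $k\ge1$ there is an instance of maximum degree $\Delta$ with at most $15\Delta k$ blocks, each an independent set of size $2\Delta-1$, whose reconfigurability graph is connected and has diameter at least $2^k-1$.
\end{theorem}

Our method also applies without any bound on the degrees. Say that $D\subseteq V(G)$ \emph{dominates} a set $A$ if every vertex of $A$ has a neighbour in $D$.

\begin{theorem}\label{thm:dom}
There are deterministic algorithms that, given an instance with at most $n$ blocks, $n\ge2$, do the following in time $n^{O(\log n)}|V(G)|^{O(1)}$.
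\begin{enumerate}
\item[(i)] Find either an independent transversal, or a nonempty $\cJ\subseteq\cU$ and a set of at most $2|\cJ|-2$ vertices of $G$ that dominates $V_\cJ$.
\item[(ii)] Given also two independent transversals, find either a path of length at most $n^{6\log_2n+12}$ between them, or a nonempty $\cJ\subseteq\cU$ and a set of at most $2|\cJ|$ vertices of $G$ that dominates $V_\cJ$.
\end{enumerate}
\end{theorem}

The numbers $2|\cJ|-2$ and $2|\cJ|$ are those in the existence theorem of Haxell~\cite{Hax95,Hax01} and the connectivity theorem of Wdowinski~\cite{Wdo25}, although our dominating sets need not lie inside $V_\cJ$. Graf and Haxell~\cite{GrHa} and Hajebi and Haxell~\cite{HaHa} gave polynomial-time versions of (i) and (ii), respectively, with the factor $2$ replaced by $2+\varepsilon$ and for graphs without large induced stars.

We build on Haxell's alternating trees, rooted as in~\cite{BKO} at the blocks where two transversals disagree. Fast versions of this argument~\cite{PoSv,Ann,GrHa,HaHa} add many vertices at once, and use the spare $\varepsilon$ to keep the tree at logarithmic depth. At the exact threshold the tree can have linear depth. Our observation is that only vertices with at least two neighbours in the transversal make the search branch, and that such vertices create room of their own. This room grows geometrically from one branching to the next. To get started when there is none, we adapt the exchange by which~\cite{BKO} finds copies of $K_{\Delta,\Delta}$. We organise it around an induced matching, a device used for existence questions by Haxell and Szab\'o~\cite{HaSz}. The proofs below are self-contained.

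\section{Proof of the main theorem}

Throughout this section $(G,\cU)$ is an instance with at most $n$ blocks, where $n\ge2$, and
\[
L=n^{3\log_{3/2}n+7}\le n^{6\log_2n+7}.
\]
For $Y\subseteq V(G)$ we write $\cU_Y$ for the set of blocks that meet $Y$. Given an integer $\tau$, we call the instance \emph{$\tau$-robust} if
\begin{equation}\label{eq:robust}
2|\cJ|-|D|\le\tau\quad\text{whenever $\emptyset\ne\cJ\subseteq\cU$ and $D\subseteq V(G)$ dominates $V_\cJ$.}
\end{equation}
The degree condition enters through the following count.

\begin{lemma}\label{lem:tight}
Suppose that $G$ has maximum degree at most $\Delta$, where $\Delta\ge1$, and that the instance is $(2\Delta)$-thick. If $D$ dominates $V_\cJ$ and $|D|\le2|\cJ|$, then $|D|=2|\cJ|$, and the sets $N(v)$, $v\in D$, all have size $\Delta$ and partition $V_\cJ$. In particular, the instance is $0$-robust.
\end{lemma}

\begin{proof}
Equality must hold throughout
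$2\Delta|\cJ|\le|V_\cJ|\le\sum_{v\in D}|N(v)\cap V_\cJ|\le\Delta|D|\le2\Delta|\cJ|$.
\end{proof}

\subsection{Descent with few branchings}

A \emph{position} is a triple $P=(\cI,D,R)$, where $\emptyset\ne\cI\subseteq\cU$, $D\subseteq V_\cI$, and $R$ is an independent transversal of the blocks outside $\cI$, with no edge between $D$ and $R$. The set $D$ need not be independent. The \emph{slack} of $P$ is
\[
\sigma(P)=2|\cI|-|D|.
\]
A \emph{legal move} is a move of $R$ to a vertex outside $V_\cI$ that has no neighbour in $D\cup R$. It yields a position with the same $\cI$ and $D$, which we continue to call $P$.

The \emph{blockers} of a vertex of $V_\cI$ are its neighbours in $R$. A vertex of $V_\cI$ is \emph{open} if it has no neighbour in $D$, and \emph{free} if it is open and has no blocker. We call $P$ \emph{closed} if it has no open vertex, that is, if $D$ dominates $V_\cI$. Legal moves do not change the set of open vertices.

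Let $X\subseteq V_\cI$ be a set of vertices that each have a blocker, and let $Y$ be the set of all their blockers. Then $X\cap D=\emptyset$, and
\[
P+X=(\cI\cup\cU_Y,\ D\cup X\cup Y,\ R\setminus Y)
\]
is a position of slack $\sigma(P)+|Y|-|X|$. We use two immediate facts about it.
\begin{enumerate}
\item[(E1)] A legal move in $P+X$ is legal in $P$, and does not change the blockers in $P$ of any $x\in X$.
\item[(E2)] A free vertex $v$ of $P+X$ either lies in $V_\cI$ and is free in $P$, or lies in the block of some $y\in Y$. In the second case $v\ne y$, as $y$ has a neighbour in $X$. Moving to $v$ is then legal in $P$. It removes the blocker $y$ and gives no vertex of $X$ a new one.
\end{enumerate}
A \emph{thin extension} of $P$ is obtained by a possibly empty sequence of steps $Q\mapsto Q+\{x\}$, where $x$ is open in $Q$ and has exactly one blocker. It has the same slack as $P$.

\begin{lemma}\label{lem:descent}
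Suppose that the instance is $\tau$-robust, and let $P$ be a position with $\sigma(P)\ge\tau$. After at most $L$ legal moves, either
\begin{enumerate}
\item[(a)] $P$ has a free vertex, or
\item[(b)] $P$ has a closed thin extension.
\end{enumerate}
Outcome (b) is impossible if $\sigma(P)>\tau$.
\end{lemma}

\begin{proof}
The last sentence follows from \eqref{eq:robust}. We apply the following recursive procedure to $P=(\cI,D,R)$. Each call keeps its own set $X$ of open vertices with pairwise disjoint sets of blockers, which is initially empty.
\begin{enumerate}
\item If $P$ has a free vertex or is closed, stop.
\item If some open vertex $x$ has exactly one blocker $y$, call the procedure on $P+\{x\}$. If that call ends with a free vertex in the block of $y$, move to it. Then stop, whatever the outcome of the call.
\item Otherwise there are open vertices, and each has at least two blockers. Enlarge $X$ to a maximal set of open vertices with pairwise disjoint sets of blockers. Call the procedure on $P+X$, move to the free vertex that it finds, and return to step~1.
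\end{enumerate}

We verify by induction on $|\cU\setminus\cI|$ that the procedure ends with (a) or (b). Moves made inside a recursive call are legal in $P$, by (E1). In step~2, a closed thin extension of $P+\{x\}$ is also one of $P$. If instead the call finds a free vertex, then by (E2) either that vertex is free in $P$, or moving to it makes $x$ free.

In step~3, let $Y$ be the set of blockers of vertices of $X$. By maximality every open vertex has a neighbour in $Y$, so $D\cup Y$ dominates $V_\cI$. Writing $\rho(P)=\sigma(P)-\tau$, we obtain from \eqref{eq:robust} that
\begin{equation}\label{eq:Y}
\rho(P)\le|Y|\le n.
\end{equation}
Moreover $|Y|\ge2|X|\ge2$, and hence
\begin{equation}\label{eq:growth}
\rho(P+X)\ge\rho(P)+\tfrac12|Y|\ge\max\{1,\tfrac32\rho(P)\}.
\end{equation}
In particular the call on $P+X$ ends with a free vertex. This vertex is not in $V_\cI$, which is dominated by $D\cup Y$. By (E2), moving to it removes a blocker of one member of $X$ and adds none, so the sets of blockers stay disjoint. The set $X$ only grows, it never has more than $n/2$ members, and each member has at most $n$ blockers when it joins. Therefore a call performs step~3 at most $n^2/2$ times, and the procedure ends as claimed.

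At most one move is made after each recursive call returns, so it remains to count calls. Let the \emph{depth} of a call be the number of step~3 calls on the way to it from the initial call, itself included. By \eqref{eq:growth}, a call of depth $h\ge1$ has $\rho\ge(3/2)^{h-1}$. By \eqref{eq:Y}, it can perform step~3 only if $h\le1+\log_{3/2}n$. So all depths are at most $d=\lfloor2+\log_{3/2}n\rfloor$.

A call performs step~2 at most once, and this adds a block to $\cI$. The calls of each depth therefore form chains of at most $n$ calls. There is one chain of depth $0$, and each call starts at most $n^2/2$ chains of the next depth. The number of calls is thus at most
\[
\sum_{h=0}^{d}n\,(n^3/2)^h\le2n\,(n^3/2)^d\le n^{3d+1}\le L.\qedhere
\]
\end{proof}

The procedure takes time $L\cdot|V(G)|^{O(1)}$. It uses \eqref{eq:robust} only for dominating sets that it has constructed, namely the sets $D\cup Y$ of step~3 and the sets $D$ of closed positions. We can therefore run it on any instance, halting as soon as one of these sets violates \eqref{eq:robust}.

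Given independent transversals $S\ne T$, put
\[
P(S,T)=(\cU_{S\triangle T},\ S\triangle T,\ S\cap T).
\]
This is a position of slack $0$. Whenever a position $(\cI,D,R)$ satisfies $R\subseteq S\cap T$ and $S\cup T\subseteq D\cup R$, as this one does, a legal move can be made in both $S$ and $T$, at the cost of two moves. We always do so. Moves are reversible, so to join $S$ and $T$ it is enough to make them equal.

\begin{proof}[Proof of Theorem~\ref{thm:dom}]
For (i), add the blocks one at a time. Given an independent transversal $R$ of the earlier blocks and a new block $U$, run the procedure with $\tau=1$ on $(\{U\},\emptyset,R)$, within the instance formed by these blocks. The slack is $2$. We obtain either a violation of \eqref{eq:robust}, which is the required dominating set, or a free vertex, which extends $R$.

For (ii), run the procedure with $\tau=-1$ on $P(S,T)$. Unless it finds a violation of \eqref{eq:robust}, it finds a free vertex. Move each of $S$ and $T$ to this vertex if it is not already there. They now agree on one more block. Repeating this takes at most $n(2L+2)\le n^5L$ moves.
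\end{proof}

\subsection{Frames}

In the setting of Theorem~\ref{thm:main} we must take $\tau=0$, and outcome (b) can occur. It leads to the following structure. A \emph{frame} for a pair $S,T$ of independent transversals is a position $(\cI,D,R)$ with three properties.
\begin{enumerate}
\item[(F1)] $G[D]$ is a perfect matching with $|\cI|$ edges. We write $v'$ for the partner of $v\in D$.
\item[(F2)] $R\subseteq S\cap T$ and $S\cup T\subseteq D\cup R$.
\item[(F3)] Let $H$ be the multigraph on $\cI$, with loops allowed, in which each edge $vv'$ of $G[D]$ joins the blocks of $v$ and $v'$. Then every component of $H$ contains a block on which $S$ and $T$ differ.
\end{enumerate}
A frame has slack $0$. By its \emph{components} we mean those of $H$.

Each of $S$ and $T$ has $|\cI|$ vertices in $D$, and so contains exactly one end of every edge of $G[D]$. For $U\in\cI$ let $s_U$ be the vertex of $S$ in $U$, and let $\pi(U)$ be the block of $s_U'$. The edges of $H$ join each $U$ to $\pi(U)$, so every component contains exactly one cycle of the map $\pi$.

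If $S$ and $T$ differ on $U$, then $s_U'$ is the vertex of $T$ in $\pi(U)$. Hence $\pi$ maps the set of blocks on which they differ injectively into itself, and this set is a union of cycles of $\pi$. With (F3) we conclude that
\begin{equation}\label{eq:cycles}
\text{$s_U'\in T$ if $U$ lies on a cycle of $\pi$, and $s_U\in T$ otherwise.}
\end{equation}

\begin{lemma}\label{lem:cascade}
Let $(\cI,D,R)$ be a frame for $S,T$ with $c$ components. Let $b\in V_\cI\setminus D$ have no blocker. Suppose that $b$ has either no neighbour in $D$, or exactly one neighbour $u$ in $D$, with $u\notin S$. After at most $2n$ moves in $S$ and $T$ together, one of the following holds.
\begin{enumerate}
\item[(i)] $S=T$, or there is a frame for $S,T$ with $c-1$ components.
\item[(ii)] The vertex $u$ exists, and $(\cI,(D\setminus\{u'\})\cup\{b\},R)$ is a frame for $S,T$ with $c$ components.
\end{enumerate}
\end{lemma}

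\begin{proof}
Let $U_0$ be the block of $b$, and put $U_{i+1}=\pi(U_i)$ and $s_i=s_{U_i}$. Choose $0\le p\le\ell$ so that $U_0,\dots,U_\ell$ are distinct and $U_{\ell+1}=U_p$. Then $U_p,\dots,U_\ell$ is the cycle in the component $\cC$ of $U_0$. All transversals below lie in $D\cup R\cup\{b\}$. Within this set, the only edges are those of $G[D]$ and the edge $bu$, if $u$ exists.

Suppose first that $u$ does not exist or is not one of $s_0',\dots,s_\ell'$. Move $S$ successively to
\[
b,\ s_0',\ s_1',\ \dots,\ s_\ell',\quad s_{p-1},\ s_{p-2},\ \dots,\ s_0,
\]
where the last part is empty if $p=0$. The first move is valid because $b$ has no neighbour in $S$. Each later vertex has its partner as its only neighbour in $D\cup R\cup\{b\}$, and that partner was removed by the preceding move. (The move to $s_\ell'$ removes $s_{p-1}'$, or $b$ if $p=0$.) We have made $\ell+2+p\le2n$ moves. Their net effect is to replace $s_p,\dots,s_\ell$ by $s_p',\dots,s_\ell'$, so by \eqref{eq:cycles} the transversals now agree on $\cC$. If $\cC=\cI$ then $S=T$. Otherwise $(\cI\setminus\cC,\ D\setminus V_\cC,\ R\cup(T\cap V_\cC))$ is a frame with $c-1$ components.

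Now suppose that $u=s_q'$ with $0\le q\le\ell$, so that $u'=s_q$. Move $S$ successively to $b,s_0',\dots,s_{q-1}'$. These moves are valid as before, and the last one removes $s_q$. If $q<p$, then $T$ contains $s_0,\dots,s_q$ by \eqref{eq:cycles}, and we make the same moves in $T$. If $q\ge p$, then $T$ contains $u$ and not $s_q$, and we leave $T$ alone. This takes at most $2n$ moves.

The position in (ii) now satisfies (F1), with $b$ as the partner of $u$, and (F2). In $H$, the edge $U_qU_{q+1}$ has been replaced by an edge $U_0U_{q+1}$. The path $U_0\cdots U_q$ is still present, so the components have the same blocks as before. Finally, $S$ and $T$ still differ on $\cC$: if $q<p$ its cycle is untouched, and if $q\ge p$ then $u\in T\setminus S$. This gives (F3).
\end{proof}

\subsection{Joining two independent transversals}

From now on we assume the hypotheses of Theorem~\ref{thm:main}. By Lemma~\ref{lem:tight}, we may apply Lemma~\ref{lem:descent} with $\tau=0$.

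\begin{lemma}\label{lem:extend}
Let $P$ be either $P(S,T)$ or a frame for $S,T$. Then every closed thin extension of $P$ is a frame for $S,T$. If $P$ is a frame, the extension has the same number of components.
\end{lemma}

\begin{proof}
Let $(\cJ,D,R)$ be the extension. It has slack $0$, so by Lemma~\ref{lem:tight} every vertex of $V_\cJ$ has exactly one neighbour in $D$. Since $D\subseteq V_\cJ$, this gives (F1). Property (F2) is inherited from $P$. Each step of the extension adds one block, and one edge of $G[D]$ that joins it to an earlier block. Thus $H$ arises from its restriction to the blocks of $P$ by repeatedly attaching leaves. This gives (F3) and the last assertion.
\end{proof}

The next lemma is the only place where the exceptional instances matter.

\begin{lemma}\label{lem:reopen}
Let $P=(\cI,D,R)$ be a closed frame for $S,T$ with $c$ components. After at most $(n-1)(2L+2)+2n$ moves, either $S=T$, or there is a frame with $c-1$ components, or there is a frame on $\cI$ with $c$ components that is not closed.
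\end{lemma}

\begin{proof}
By Lemma~\ref{lem:tight}, the sets $N(v)$, $v\in D$, have size $\Delta$ and partition $V_\cI$. Suppose that $N(b)=N(u')$ for all $u\in D\setminus S$ and $b\in N(u)$. Then for each of the $|\cI|$ edges $uu'$ of $G[D]$, the sets $N(u)$ and $N(u')$ are completely joined. By the degree bound they form a component $K_{\Delta,\Delta}$ of $G$. So $G[V_\cI]$ is a disjoint union of $|\cI|$ such copies, contrary to the hypothesis.

We can therefore choose $u\in D\setminus S$ and $b\in N(u)$ with $N(b)\ne N(u')$. Then $b\in V_\cI$, and $u$ is its only neighbour in $D$. Also $b\ne u'$, so $b\notin D$.

We first rid $b$ of its blockers. While it has any, apply Lemma~\ref{lem:descent} to $P+\{b\}$, which has nonnegative slack. A closed thin extension would contradict Lemma~\ref{lem:tight}, because its dominating set would contain two neighbours of $b$, namely $u$ and a blocker. So we obtain a free vertex, and it lies outside $V_\cI$ because $P$ is closed. By (E1) and (E2), moving to it leaves $b$ with one blocker fewer. Legal moves keep $P$ a closed frame. After at most $n-1$ repetitions, each costing at most $2L+2$ moves, $b$ has no blocker.

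Now apply Lemma~\ref{lem:cascade}. In case (i) we are done. In case (ii), choose $z\in N(u')\setminus N(b)$, which exists because $|N(u')|=\Delta\ge|N(b)|$ and the two sets differ. Then $z\in V_\cI$, and $u'$ is its only neighbour in $D$. Hence $z$ is open in the new frame.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\ne T$ be independent transversals, and apply Lemma~\ref{lem:descent} to $P(S,T)$. In outcome (a), use the free vertex to make $S$ and $T$ agree on one more block, and repeat. In outcome (b), Lemma~\ref{lem:extend} gives a frame. So after at most $n(2L+2)\le3nL$ moves, either $S=T$ or we have a frame.

We continue in rounds, each starting from a frame $(\cI,D,R)$ with $c$ components. If the frame is closed, apply Lemma~\ref{lem:reopen}. Either this ends the round with $S=T$ or with fewer components, or we now have a frame that is not closed. Apply Lemma~\ref{lem:descent} to it. In outcome (a), the free vertex lies outside $D$ by (F1), and Lemma~\ref{lem:cascade} gives $S=T$ or a frame with $c-1$ components. In outcome (b), Lemma~\ref{lem:extend} gives a frame with $c$ components. It has more than $|\cI|$ blocks, since it is closed and the frame it extends is not.

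Until $S=T$, every round decreases the pair $(c,-|\cI|)$ lexicographically. So there are at most $n^2$ rounds, and each takes at most $n(2L+2)+4n\le3nL$ moves. The total number of moves is at most
\[
3nL(n^2+1)\le n^5L\le n^{6\log_2n+12}.
\]
We have used the procedure of Lemma~\ref{lem:descent} $O(n^3)$ times, and all other steps take polynomial time.
\end{proof}

\section{Blocks of size $2\Delta-1$}

We encode the classical Chinese rings puzzle in a Boolean formula in which every literal occurs at most twice. Formulas whose solution graphs have exponential diameter go back to Gopalan, Kolaitis, Maneva and Papadimitriou~\cite{GKMP}. As in~\cite{CHKW}, we then fill up the blocks with unusable vertices. To keep connectivity, we take these from a gadget in the style of Szab\'o and Tardos~\cite{SzTa}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $Q_k$ be the graph on $\{0,1\}^k$ in which coordinate $i$ of $z$ may be flipped if $i=1$, or if $z_{i-1}=1$ and $z_1=\dots=z_{i-2}=0$. By induction, $Q_k$ is a path of length $2^k-1$ from $0\cdots00$ to $0\cdots01$: it consists of two copies of $Q_{k-1}$, joined by one edge between their ends $0\cdots01$.

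\emph{The formula.} Take variables $a_i,b_i,g_i,p_i$ for $1\le i\le k$, and the clauses
\[
\bar a_i\vee\bar b_i,\qquad a_i\vee b_i\vee g_i,\qquad \bar p_i\vee a_i,\qquad \bar p_i\vee p_{i-1},\qquad \bar g_i\vee b_{i-1},\qquad \bar g_i\vee p_{i-2},
\]
omitting those with an index below $1$. There are at most $6k$ clauses, and each literal occurs at most twice. Two solutions are adjacent if they differ in one variable. For $z\in\{0,1\}^k$, let $\alpha_z$ be the solution with $b_i=z_i$, $a_i=1-z_i$ and $g_i=p_i=0$ for all $i$.

The graph of solutions is connected. From any solution we reach some $\alpha_z$ by setting $a_i=1$ wherever $a_i=b_i=0$, then all $g_i$ to $0$, and then $p_k,\dots,p_1$ to $0$ in this order. To follow an edge of $Q_k$ in direction $i$, set $p_1,\dots,p_{i-2},g_i$ to $1$ in this order, switch off the true one of $a_i,b_i$, switch on the other, and reset $g_i$ and the $p_j$.

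Conversely, consider a walk of solutions starting at $\alpha_{0\cdots00}$. At each time let $z_i$ be $0$ or $1$ according as $a_i$ or $b_i$ was true most recently. The value $z_i$ can change only on leaving a solution with $a_i=b_i=0$. There $g_i=1$, which for $i\ge2$ forces $b_{i-1}=1$ and $a_1=\dots=a_{i-2}=1$. So at each step $z$ stays put or follows an edge of $Q_k$. Reaching a solution that agrees with $\alpha_{0\cdots01}$ on all $a_i,b_i$ therefore takes at least $2^k-1$ steps.

\emph{The instance of the formula.} Take a vertex for each occurrence of a literal and a block for each clause, and join occurrences of opposite literals. The maximum degree is at most $2$. Say that an independent transversal \emph{fits} a solution if all its literals are true there. Every independent transversal fits some solution. Two that fit the same solution have independent union, and so are joined by moves. Two adjacent solutions are fitted by a common transversal, since no clause contains a variable twice. Hence the reconfigurability graph is connected.

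If $S$ fits $\alpha$ and is moved to $v$, then making the literal of $v$ true changes at most one variable of $\alpha$, and gives a solution fitted by the new transversal. Moreover, a transversal that fits $\alpha_z$ chooses the true one of $a_i,b_i$ in the clause $a_i\vee b_i\vee g_i$. Every solution that it fits thus agrees with $\alpha_z$ on all $a_i,b_i$. It follows that transversals fitting $\alpha_{0\cdots00}$ and $\alpha_{0\cdots01}$ are at distance at least $2^k-1$.

\emph{The gadget.} Take $\Delta$ disjoint copies of $K_{\Delta,\Delta}$, with sides $A_i,B_i$ for $0\le i<\Delta$, and choose $q_i\in B_i$. Partition the vertices outside $A_0$ into the $\Delta$ blocks
\[
W_i=A_i\cup(B_{i-1}\setminus\{q_{i-1}\})\quad(1\le i<\Delta),\qquad Z=\{q_0,\dots,q_{\Delta-2}\}\cup B_{\Delta-1},
\]
each an independent set of size $2\Delta-1$. Every independent transversal of these blocks meets $B_0$. Otherwise it meets $A_1$ and so misses $B_1$, then meets $A_2$ and so misses $B_2$, and so on, and it misses $Z$. The reconfigurability graph of these blocks is nonempty and connected. Indeed, fix $w_i\in W_i\cap B_{i-1}$. Any independent transversal can be taken to $\{q_0,w_1,\dots,w_{\Delta-1}\}$ by moving to these vertices in this order, skipping those that it already contains.

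Finally, take two new gadgets for each clause. Enlarge the block of the clause to size $2\Delta-1$ with vertices from their sets $A_0$, and delete the remaining vertices of these sets. No independent transversal uses an added vertex, since it meets the corresponding set $B_0$. So the reconfigurability graph is the Cartesian product of those of the formula and of the gadgets. It is connected, with diameter at least $2^k-1$. The maximum degree is $\Delta$, the blocks are independent sets, and there are at most $6k(2\Delta+1)\le15\Delta k$ of them.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that, the exceptional instances apart, the block size $2\Delta$ separates quasi-polynomial from exponential diameter. They do not determine the true order of the diameter at this size, and we close with what remains open here.
\begin{itemize}
\item We have not proved a polynomial bound, and we know of no superlinear lower bound under the hypothesis of Theorem~\ref{thm:main}. It is asked in~\cite{CHKW} whether the diameter is linear. For fixed $\Delta$ and blocks of size $2\Delta+1$, the bound of~\cite{HaHa} remains better than ours as $n\to\infty$.
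\item The whole superpolynomial loss is in Lemma~\ref{lem:descent}, where each of $O(\log n)$ depths costs a polynomial factor because a thin extension is rebuilt at every call. A polynomial bound in that lemma for $(2\Delta)$-thick instances would give one in Theorem~\ref{thm:main}, with no other change to the proof.
\item Theorem~\ref{thm:main} says nothing about distances within the components of an exceptional instance. The description in~\cite{Wdo26} seems the natural starting point for these.
\end{itemize}

\end{document}
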